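\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CF{{\mathcal F}} \def\F{{\mathbb F}} \def\Sy{{\mathfrak S}} \def\Al{{\mathfrak A}}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\Br{\mathrm{Br}}
\def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}} \def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}} \def\Tr{\mathrm{Tr}}
\def\ten{\otimes} \def\tenk{\otimes_k} \def\tenkP{\otimes_{kP}}
\def\tenkQ{\otimes_{kQ}} \def\tenkS{\otimes_{kS}} \def\tenkT{\otimes_{kT}}

\title[Summands of source and Sylow permutation modules]
{The indecomposable summands of source and Sylow permutation modules}
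\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kessar and Linckelmann proved that, over a large enough field, the source
permutation module of a block is a summand of the Sylow permutation module, and
that it has the Green correspondent of every weight of the block as a summand.
We determine, over an arbitrary field, exactly how many copies of the source
permutation module split off the Sylow permutation module. We give a formula for
the multiplicity of each indecomposable summand, and show that it is prime to $p$
for the Green correspondents of weights. If the defect groups are abelian or
metacyclic, then the source permutation module has no other summands; this fails
for general blocks. As an application we find, for all primes, all blocks of
symmetric groups whose Sylow permutation module has a self-injective endomorphism
algebra. Exactly eleven of them have positive defect. This completes the answer
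to a question of Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale and Spink.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $k$ is a field of characteristic $p$. Let $G$ be a
finite group with a Sylow $p$-subgroup $S$. Alperin observed in \cite{Alp87} that
the Green correspondent of any weight of $G$ is a summand of the Sylow
permutation module $kG\tenkS k$. We call these Green correspondents
{\em weight modules}. The endomorphism algebra of $kG\tenkS k$ is self-injective
for groups with a split BN-pair of characteristic $p$ (\cite{Saw}, \cite{Tin}).
Naehrig \cite{Nae} studied this algebra for other groups, and \cite{DGG} asks
when it is self-injective for symmetric groups.

Let $B$ be a block of $kG$ with defect group $P$ and source idempotent
$i\in B^P$. Kessar and Linckelmann introduced in \cite{KL} the
{\em source permutation module} $Bi\tenkP k$, which, unlike $B\tenkS k$, is
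preserved by splendid Morita equivalences. Their first main theorem
\cite[Theorem 1.2]{KL} states that if $k$ is a splitting field for $iB^Pi$, then
$Bi\tenkP k$ is a summand of $B\tenkS k$, and the two modules have the same
isomorphism classes of indecomposable summands with vertex $P$. We begin with a
sharp form of this result which makes no assumption on $k$. For $a$ in a group
algebra over an algebraic closure $\bar k$ of $k$, write $k(a)$ for the field
generated over $k$ by the coefficients of $a$.

\begin{Theorem}\label{compare-thm}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $B$ be a block of
$kG$ with defect group $P$ and source idempotent $i\in B^P$. Choose a block
idempotent $c$ of $\bar kG$ with $c1_B=c$, a maximal $c$-Brauer pair $(P,e)$,
and a simple $\bar kC_G(P)e$-module $V$. Set
$$m=\frac{\dim(V)\,|(G/S)^P|}{|N_G(P,e):P|},\qquad t=[k(e):k(c)].$$
\begin{itemize}
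\item[{\rm (i)}] The number $m$ is an integer prime to $p$, and
$$(B\tenkS k)^{\oplus t}\cong (Bi\tenkP k)^{\oplus m}\oplus Z,$$
where no indecomposable summand of $Z$ has vertex $P$.
\item[{\rm (ii)}] For $r\geq 1$, the module $(Bi\tenkP k)^{\oplus r}$ is
isomorphic to a summand of $B\tenkS k$ if and only if $rt\leq m$.
\item[{\rm (iii)}] If $k$ is a splitting field for $iB^Pi$, then $t=1$. In
general it can happen that $t>m$.
\end{itemize}
\end{Theorem}

The proof is in Section \ref{compare-section}. From now on, except in that
section, {\em we assume that $k$ is algebraically closed}.

\medskip
The second main theorem of Kessar and Linckelmann \cite[Theorem 1.3]{KL} states
that every weight module in $B$ is a summand of $Bi\tenkP k$. Our next result
gives the whole decomposition of $Bi\tenkP k$. The indecomposable trivial source
modules with vertex $Q$ are labelled $M(Q,W)$, where $W$ is a simple
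$kN_G(Q)$-module; see Section \ref{background-section}. If $R={}^xQ$ with
$x\in G$, we write $W_R$ for the $kN_G(R)$-module ${}^xW$. For a $p$-group $T$
and a $kT$-module $L$, we write $f_T(L)$ for the multiplicity of $kT$ as a
summand of $L$.

\begin{Theorem}\label{mult-thm}
Let $G$ be a finite group, and let $B$ be a block of $kG$ with defect group $P$
and source idempotent $i\in B^P$. Let $Q$ be a $p$-subgroup of $G$ and $W$ a
simple $kN_G(Q)$-module.
\begin{itemize}
\item[{\rm (i)}] The multiplicity of $M(Q,W)$ as a summand of $Bi\tenkP k$ is
$$\sum_R\ f_{N_P(R)/R}\big(\Br_R(i)W_R\big),$$
where $R$ runs, up to $P$-conjugacy, over the $G$-conjugates of $Q$ in $P$.
\item[{\rm (ii)}] If $(Q,W)$ is a $B$-weight, then this multiplicity is prime
to $p$.
\end{itemize}
\end{Theorem}

We prove this in Section \ref{mult-section}, without using
\cite[Theorem 1.3]{KL}.

\medskip
One would like to know whether weight modules are the only summands of
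$Bi\tenkP k$. The results of \cite{KL} show that this is so if $B$ is nilpotent
or splendidly stably equivalent to its Brauer correspondent. In general they show
that $Bi\tenkP k$ has no projective summand if $P\neq1$. We obtain a much
stronger restriction on vertices, and with it the converse of
\cite[Theorem 1.3]{KL} for all blocks with abelian or metacyclic defect groups.

\begin{Theorem}\label{vertex-thm}
Let $G$ be a finite group, and let $B$ be a block of $kG$ with defect group $P$
and source idempotent $i\in B^P$. Let $\CF$ be the fusion system on $P$
determined by $i$.
\begin{itemize}
\item[{\rm (i)}] Every indecomposable summand of $Bi\tenkP k$ has a vertex
$Q\leq P$ such that either $Q=P$ or $\Aut_P(Q)$ is not subnormal in
$\Aut_\CF(Q)$.
\item[{\rm (ii)}] If $\CF=N_\CF(P)$, and in particular if $P$ is abelian, then
$$Bi\tenkP k\ \cong\ \bigoplus_W\ M(P,W)^{\oplus\dim(\Br_P(i)W)},$$
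where $W$ runs over the simple modules of the Brauer correspondent of $B$.
\item[{\rm (iii)}] If $\CF=N_\CF(P)$ or if $P$ is metacyclic, then the
indecomposable summands of $Bi\tenkP k$ are exactly the weight modules in $B$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{vertex-cor}
Under the hypothesis of Theorem \ref{vertex-thm} {\rm (iii)}, every simple
$B$-module is a quotient of a weight module and a submodule of a weight module.
If moreover $\End_B(Bi\tenkP k)$ is self-injective, then taking the top of the
Green correspondent is a bijection from the conjugacy classes of $B$-weights to
the isomorphism classes of simple $B$-modules.
\end{Corollary}

Both results are proved in Section \ref{vertex-section}. The second statement of
the Corollary extends \cite[Theorem 1.8]{KL}, which assumes a splendid stable
equivalence with the Brauer correspondent. A proof of the numerical form of
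Alperin's weight conjecture has been announced in \cite{OAI}; we make no use of
it.

Statement (iii) of Theorem \ref{vertex-thm} does not extend to all blocks. One
cannot even expect all vertices to be centric.

\begin{Theorem}\label{counter-thm}
For every prime $p$ there is a block whose source permutation module has an
indecomposable summand which is not a weight module. For $p=2$ there is such a
block of a solvable group, with defect groups of order $16$, for which the
summand has a non-centric vertex.
\end{Theorem}

The examples are constructed in Section \ref{counter-section}. By Theorem
\ref{vertex-thm} (iii), the order $16$ is the least possible for $p=2$.

\medskip
We finally turn to the question in \cite[Section 6]{DGG}. It is shown in
\cite[Theorem 1.12]{KL} that the endomorphism algebra of the Sylow permutation
module of the symmetric group $\Sy_n$ is not self-injective if $n\geq p\geq7$,
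and that it is self-injective if $n=p\leq5$. Some small cases, including $n=6$
for $p=3$, are due to Naehrig (see \cite[Section 1]{KL}). We answer the question
for all primes, and for each block separately. For blocks of defect zero the
algebra concerned is semisimple.

\begin{Theorem}\label{Sn-thm}
Let $S$ be a Sylow $p$-subgroup of $\Sy_n$, and let $B$ be a block of $k\Sy_n$
of positive defect. Then $\End_B(B\tenkS k)$ is self-injective if and only if one
of the following holds.
\begin{itemize}
\item[{\rm (a)}] $p=2$ and $n\leq6$.
\item[{\rm (b)}] $p=3$ and $n\in\{3,4,6\}$.
\item[{\rm (c)}] $p=n=5$.
\item[{\rm (d)}] $p=2$, $n=8$, and $B$ is the non-principal block.
\end{itemize}
In particular, $\End_{k\Sy_n}(k\Sy_n\tenkS k)$ is self-injective if and only if
$n<p$ or one of {\rm (a)}, {\rm (b)}, {\rm (c)} holds.
\end{Theorem}

The proof occupies Section \ref{Sn-section}.

\section{Background on $p$-permutation modules and blocks}
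\label{background-section}

Modules are finite-dimensional, and summands are direct summands, taken up to
isomorphism. Our general reference is \cite{Li}.

Let $G$ be a finite group and $Q$ a $p$-subgroup. The following facts are due to
Brou\'e \cite{Broue}. The Brauer construction $Z(Q)$ of a $p$-permutation
$kG$-module $Z$ is a $kN_G(Q)/Q$-module. If $Z$ has a $Q$-stable basis, then the
$Q$-fixed basis elements yield a basis of $Z(Q)$. For every simple
$kN_G(Q)$-module $W$ there is a unique indecomposable trivial source module
$M(Q,W)$ with vertex $Q$ whose Brauer construction at $Q$ is the projective cover
of $W$ as a $kN_G(Q)/Q$-module. All indecomposable trivial source modules arise
in this way. The multiplicity of $M(Q,W)$ in $Z$ equals that of this projective
cover in $Z(Q)$.

We have $(aZ)(Q)=\Br_Q(a)Z(Q)$ for any idempotent $a\in(kG)^Q$. In particular,
$M(Q,W)$ lies in the block $B$ if and only if $\Br_Q(1_B)W\neq0$. The pair
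$(Q,W)$ is a {\em weight} if $W$ is projective as a $kN_G(Q)/Q$-module, and then
$M(Q,W)$ is the associated weight module.

A $p$-permutation module $Z$ has a unique $p$-permutation lift to characteristic
zero, whose character we denote by $\chi_Z$. We have
$\chi_Z(u)=\dim Z(\langle u\rangle)$ for any $p$-element $u$, and
$\dim\Hom_{kG}(Z,Z')=\langle\chi_Z,\chi_{Z'}\rangle$.

For $j=1$ the next Lemma is a result of Robinson \cite{Rob}.

\begin{Lemma}\label{Robinson-Lemma}
Let $H$ be a finite group, $T$ a $p$-subgroup, $j\in(kH)^T$ an idempotent, and
$W$ a simple $kH$-module. The projective cover $P_W$ of $W$ has multiplicity
$f_T(jW)$ as a summand of $kHj\tenkT k$.
\end{Lemma}

\begin{proof}
Let $Z$ be a $kH$-module. A nonzero map $Z\to W$ which factors through a
projective module lifts to a surjection $Z\to P_W$, and this splits. Hence the
multiplicity of $P_W$ in $Z$ is the dimension of the space of maps $Z\to W$
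factoring through a projective module. Dually, $f_T(jW)$ is the dimension of the
space of $kT$-maps $k\to jW$ factoring through a projective module. The functor
$kHj\tenkT-$ and its right adjoint, multiplication by $j$, both preserve
projective modules. So for $Z=kHj\tenkT k$ the adjunction identifies these two
spaces.
\end{proof}

Let $B$ be a block of $kG$ with defect group $P$ and source idempotent $i$. For
$Q\leq P$ there is a unique block idempotent $e_Q$ of $kC_G(Q)$ such that
$\Br_Q(i)e_Q=\Br_Q(i)$. Every $B$-Brauer pair is conjugate to one of the
$(Q,e_Q)$. The fusion system $\CF$ determined by $i$ satisfies
$\Aut_\CF(Q)\cong N_G(Q,e_Q)/C_G(Q)$. If $W$ is a simple $kN_G(Q)$-module with
$e_QW\neq0$, then $e_QW$ is a simple $kN_G(Q,e_Q)$-module which induces to $W$.

The image $\bar e_Q$ of $e_Q$ in $kQC_G(Q)/Q$ is a block idempotent. If it has
defect zero, which is the case whenever $Q$ is $\CF$-centric, then we denote its
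unique simple module by $V_Q$. Since $\Br_P(i)$ is primitive in $kC_G(P)$, we
have $\dim(\Br_P(i)V_P)=1$. The index $|N_G(P,e_P):PC_G(P)|$ is prime to $p$.

Every simple $B$-module is a quotient and a submodule both of $B\tenkS k$ and of
$Bi\tenkP k$; see \cite[Theorem 1.4]{KL} for the latter. Thus the following
theorem of Green applies to these two modules.

\begin{Theorem}[{\cite[Theorem 1]{Green78}}]\label{Green-thm}
Let $Z$ be a $B$-module which has every simple $B$-module as a quotient and as a
submodule. If $\End_B(Z)$ is self-injective, then every indecomposable summand of
$Z$ has a simple top, and taking tops is a bijection between the isomorphism
classes of these summands and those of the simple $B$-modules.
\end{Theorem}

\section{Multiplicities, and proof of Theorem \ref{mult-thm}}\label{mult-section}

For $j=1$ the formulas in the next Proposition are well known; compare
\cite{Broue}, \cite{Rob} and, in the language of Mackey functors, \cite{TW}.

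\begin{Proposition}\label{mult-Prop}
Let $G$ be a finite group, $Q$ and $T$ two $p$-subgroups, and $j\in(kG)^T$ an
idempotent. Let $\mathcal R$ be a set of representatives of the $T$-conjugacy
classes of $G$-conjugates of $Q$ in $T$. For $R\in\mathcal R$ choose $g_R\in G$
with ${}^{g_R}R=Q$. Then
$$(kGj\tenkT k)(Q)\ \cong\ \bigoplus_{R\in\mathcal R}\
{}^{g_R}\big(kN_G(R)\Br_R(j)\ten_{kN_T(R)}k\big)$$
as $kN_G(Q)$-modules. For any simple $kN_G(Q)$-module $W$, the multiplicity of
$M(Q,W)$ in $kGj\tenkT k$ is
$\sum_{R\in\mathcal R}f_{N_T(R)/R}(\Br_R(j)W_R)$.
\end{Proposition}

\begin{proof}
The module $kGj\tenkT k$ is the image of the idempotent endomorphism $\pi$ of
$Z=kG\tenkT k$ given by $\pi(a\ten1)=aj\ten1$. So its Brauer construction is the
image of $\pi(Q)$.

The space $Z(Q)$ has a basis indexed by the cosets $gT$ with $g^{-1}Qg\leq T$,
and the cosets $g_RT$ represent the $N_G(Q)$-orbits on this basis. Fix $R$ and
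write $g=g_R$. The map $x\ten1\mapsto gx\ten1$ identifies
${}^g(kN_G(R)\ten_{kN_T(R)}k)$ with the span of the orbit of $gT$.

The element $j-\Br_R(j)$ is a linear combination of class sums $\Tr^R_{R_0}(y)$,
with $y\in G$ and $R_0=C_R(y)<R$. Since $R\leq T$, we have
$$g\Tr^R_{R_0}(y)\ten1=\Tr^Q_{{}^gR_0}(gy\ten1),$$
and this has image zero in $Z(Q)$. Hence $\pi(Q)$ sends $g\ten1$ to
$g\Br_R(j)\ten1$. As $\pi(Q)$ is $kN_G(Q)$-linear, it preserves the span of the
orbit of $gT$ and acts there as right multiplication by $\Br_R(j)$. This proves
the first statement. The second follows from Lemma \ref{Robinson-Lemma}, applied
to each of the groups $N_G(R)/R$.
\end{proof}

If $(Q,W)$ is a weight, then $W_R$ is free over $N_T(R)/R$. Take $T=S$ and
$j=1$, and let $n_Q$ be the number of $G$-conjugates of $Q$ in $S$. Since
$|(G/S)^Q|=n_Q|N_G(Q)|/|S|$, the multiplicity of $M(Q,W)$ in $kG\tenkS k$ is then
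\begin{equation}\label{weight-mult}
\frac{n_Q\dim(W)}{|S|/|Q|}=\frac{\dim(W)\,|(G/S)^Q|}{|N_G(Q):Q|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mult-thm}]
Statement (i) is a special case of Proposition \ref{mult-Prop}. For (ii), set
$X=Bi\tenkP k$. Given $Q\leq P$ and a projective $kN_G(Q)/Q$-module $L$, put
$h_Q(L)=\dim\Hom_{kN_G(Q)}(X(Q),L)$. Each $\Br_R(i)L_R$ is free over $N_P(R)/R$,
being a summand of $L_R$. Hence Proposition \ref{mult-Prop} and adjunction give
\begin{equation}\label{h-eq}
h_Q(L)=\sum_{R\in\mathcal R}\frac{\dim(\Br_R(i)L_R)}{|N_P(R):R|}.
\end{equation}
In particular, the additive function $h_Q$ depends only on the restriction of
$L$ to $C_G(Q)$.

Suppose that $\bar e_Q$ has defect zero, and put
$L_Q=\Ind_{QC_G(Q)}^{N_G(Q)}(V_Q)$. This is a projective $kN_G(Q)/Q$-module. The
$kQC_G(Q)$-module $e_QX(Q)$ is a direct sum of copies of $V_Q$, and their number
is $h_Q(L_Q)$ by Frobenius reciprocity. Therefore
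$$\dim\,(iX)(Q)=\dim(\Br_Q(i)X(Q))=h_Q(L_Q)\dim(\Br_Q(i)V_Q).$$
For $Q=P$ the right side is $|N_G(P,e_P):PC_G(P)|$ by \eqref{h-eq}, and so it is
prime to $p$. Since $iX$ is a permutation $kP$-module, we have
$\dim\,(iX)(Q)\equiv\dim\,(iX)(P)$ modulo $p$. It follows that $h_Q(L_Q)$ is
prime to $p$ whenever $\bar e_Q$ has defect zero.

Now let $(Q,W)$ be a $B$-weight. After conjugating, we may assume that $Q\leq P$
and $e_QW\neq0$. The multiplicity of $M(Q,W)$ in $X$ is $h_Q(W)$. The restriction
of $W$ to $QC_G(Q)/Q$ is projective and semisimple, so $\bar e_Q$ has defect
zero. By Clifford's theorem, the restrictions to $C_G(Q)$ of $W$ and of $L_Q$ are
both multiples of the sum of the distinct $N_G(Q)$-conjugates of $V_Q$. Thus
$$\frac{h_Q(W)}{\dim(W)}=\frac{h_Q(L_Q)}{\dim(L_Q)}.$$
As $W$ and $V_Q$ lie in blocks of defect zero modulo $Q$, both denominators have
the same $p$-part as $|N_G(Q):Q|$. Hence $h_Q(W)$ is prime to $p$.
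\end{proof}

\section{Change of fields, and proof of Theorem \ref{compare-thm}}
\label{compare-section}

In this section $k$ is an arbitrary field of characteristic $p$, and the notation
is that of Theorem \ref{compare-thm}. The possible choices of $(c,e)$ are
conjugate under $\Gamma=\Aut(\bar k/k)$ and $N_G(P)$, so $m$ and $t$ do not
depend on them.

\begin{Proposition}\label{closed-Prop}
The number $m$ is an integer prime to $p$. If $k=\bar k$, then
$B\tenkS k\cong(Bi\tenkP k)^{\oplus m}\oplus Z$, where the indecomposable
summands of $Z$ have vertices of order less than $|P|$.
\end{Proposition}

\begin{proof}
We may assume that $k=\bar k$ and $e=e_P$. Write $1_B$ as a sum of orthogonal
primitive idempotents $a$ of $B^S$. By \cite[Proposition 3.5]{KL}, which rests on
Green's indecomposability theorem, we have $Ba\tenkS k\cong Bj\tenkQ k$, where
$Q_\delta$ is a defect pointed group of the point of $S$ containing $a$, and
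$j\in\delta$. If $|Q|=|P|$, then $j$ is a source idempotent, and
$Bj\tenkQ k\cong Bi\tenkP k$ by \cite[Lemma 3.1]{KL}. Otherwise $|Q|<|P|$. This
gives a decomposition of the required form, with some integer $m'$ in place of
$m$.

Let $W$ be a simple module of the Brauer correspondent of $B$. By Theorem
\ref{mult-thm}, the multiplicity of $M(P,W)$ in $Bi\tenkP k$ is
$d=\dim(\Br_P(i)W)$. This is the multiplicity of $V$ in the restriction of $W$ to
$C_G(P)$, so
$$\dim(W)=d\,|N_G(P):N_G(P,e)|\dim(V).$$
By \eqref{weight-mult}, the multiplicity of $M(P,W)$ in $B\tenkS k$ is therefore
$md$. Hence $m'=m$. Finally, $|(G/S)^P|\equiv|G:S|$ modulo $p$, and the three
numbers $\dim(V)$, $|PC_G(P):P|$ and $|N_G(P,e):P|$ have the same $p$-part. So
$m$ is prime to $p$.
\end{proof}

Let $\bar X$ be the direct sum of the source permutation modules of the blocks
$\bar kGc'$, where $c'$ runs over the $\Gamma$-conjugates of $c$.

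\begin{Lemma}\label{descent-Lemma}
We have $\bar k\tenk(Bi\tenkP k)\cong\bar X^{\oplus t}$. If $k$ is a splitting
field for $iB^Pi$, then $t=1$.
\end{Lemma}

\begin{proof}
Write $i$ as a sum of orthogonal primitive idempotents $i_1,\dots,i_s$ of
$(\bar kG)^P$. The kernel of $\Br_P$ on the local algebra $iB^Pi$ is nilpotent,
and it remains so over $\bar k$. Thus every $i_a$ is a source idempotent of one
of the blocks $\bar kGc'$, and the $\Br_P(i_a)$ form a primitive decomposition of
$\Br_P(i)$ in $\bar kC_G(P)$.

We may choose $e$ such that $\Br_P(i)e\neq0$. The $kC_G(P)$-module
$kC_G(P)\Br_P(i)$ has a simple top. Schur indices are trivial in characteristic
$p$, so over $\bar k$ this top is the sum of the distinct $\Gamma$-conjugates of
$V$, each occurring once. As $V$ is the only simple module in its block, the
$i_a$ are in bijection with the $\Gamma$-conjugates of $e$. Since $e$ determines
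$c$, exactly $t=[k(e):k(c)]$ of these conjugates belong to any given $c'$. This
proves the first statement. If $k$ is a splitting field for $iB^Pi$, then $s=1$,
and so $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare-thm}]
By Proposition \ref{closed-Prop} we have
$\bar k\tenk(B\tenkS k)\cong\bar X^{\oplus m}\oplus\bar Z$, where $\bar Z$ has no
summand with vertex $P$. By Theorem \ref{mult-thm}, the module $\bar X$ does have
such a summand. By the Noether--Deuring theorem, one $kG$-module is a summand of
another if and only if this is so over $\bar k$. Vertices are unchanged by
extension of scalars. Hence Lemma \ref{descent-Lemma} implies (i), (ii) and the
first part of (iii).

For the last assertion, let $k=\F_2$, let $G$ be dihedral of order $24$, and let
$B$ be the non-principal block. Then $c=1_B$, and $P$ is the normal cyclic
subgroup of order $4$. The group $N_G(P,e)=C_G(P)$ is cyclic of order $12$, and
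$k(e)=\F_4$. Thus $m=1$ and $t=2$.
\end{proof}

\section{Vertices, and proofs of Theorem \ref{vertex-thm} and Corollary
\ref{vertex-cor}}\label{vertex-section}

We return to an algebraically closed field $k$ and use the notation of Theorem
\ref{vertex-thm}. The main step is the following consequence of the primitivity
of $i$.

\begin{Lemma}\label{key-Lemma}
Let $Q$ be a proper subgroup of $P$, set $T=N_P(Q)$ and $C=C_G(Q)$, and let $L$
be a semisimple $kTC$-module. Then $f_{T/Q}(\Br_Q(i)L)=0$.
\end{Lemma}

\begin{proof}
We may assume that $L$ is simple. The normal $p$-subgroup $Q$ of $TC$ acts
trivially on $L$. Since $TC/C$ is a $p$-group, the restriction of $L$ to $C$ is a
direct sum of pairwise non-isomorphic simple modules, permuted transitively by
$T$. Let $V$ be one of them and $T_0$ its stabiliser in $T$. The idempotent
$j=\Br_Q(i)$ of $kC$ commutes with $T$, and so $jL\cong\Ind_{T_0}^T(jV)$.

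Suppose that $f_{T/Q}(jL)\neq0$. Then the sum of the elements of $T/Q$ does not
annihilate $jL$. So the sum of the elements of $T_0/Q$ does not annihilate $jV$,
which means that $jV$ has a nonzero free $kT_0/Q$-summand. By Higman's criterion
there is $\varphi\in\End_k(jV)$ such that $\Tr_Q^{T_0}(\varphi)$ is a nonzero
idempotent.

Choose $y\in kC$ which acts on $V$ by $v\mapsto\varphi(jv)$ and annihilates all
simple $kC$-modules not isomorphic to $V$. Set $a=\Tr_Q^P(iyi)$. By
\cite[Proposition 5.4.5]{Li} we have $\Br_Q(a)=\Tr_Q^T(jyj)$. The conjugate of
$y$ by any element of $T\setminus T_0$ annihilates $V$. Hence $\Br_Q(a)$ acts on
$jV$ as $\Tr_Q^{T_0}(\varphi)$, and so $a$ is not nilpotent.

On the other hand, $a$ lies in the local algebra $iB^Pi$. It is not invertible
there, because $\Br_P(a)=0$ and $\Br_P(i)\neq0$. So $a$ is nilpotent, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertex-thm}]
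By Theorem \ref{mult-thm}, any indecomposable summand of $Bi\tenkP k$ can be
written as $M(Q,W)$ with $Q\leq P$ and
\begin{equation}\label{free-eq}
f_{N_P(Q)/Q}(\Br_Q(i)e_QW)\neq0.
\end{equation}
Suppose that $\Aut_P(Q)$ is subnormal in $\Aut_\CF(Q)$. Then $N_P(Q)C_G(Q)$ is
subnormal in $N_G(Q,e_Q)$. By Clifford's theorem, the simple module $e_QW$ is
semisimple on restriction to this subgroup. Lemma \ref{key-Lemma} forces $Q=P$.
This proves (i).

If $\CF=N_\CF(P)$, then $\Aut_\CF(Q)$ is a quotient of a subgroup of
$\Aut_\CF(P)$. It therefore has a normal Sylow $p$-subgroup, and all of its
$p$-subgroups are subnormal. So $Q=P$ by (i), and $M(Q,W)$ is a weight module.
Together with Theorem \ref{mult-thm}, this proves (ii) and the first case of
(iii).

Let $P$ be metacyclic. By \cite{Stancu} for odd $p$ and \cite{CG} for $p=2$, we
have $\CF=N_\CF(P)$ unless $P$ is a nonabelian dihedral, semidihedral or
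generalised quaternion $2$-group. Assume that $P$ is one of these and that $Q<P$
satisfies \eqref{free-eq}. By (i), $\Aut_\CF(Q)$ has no normal Sylow
$2$-subgroup. Hence $Q$ is a Klein four group or quaternion of order $8$, and
$\Out_\CF(Q)\cong\Sy_3$. Every subgroup of $P$ isomorphic to $Q$ contains its
centraliser in $P$, so $Q$ is $\CF$-centric.

As $H^2(\Sy_3,k^\times)$ is trivial, $V_Q$ extends to a module $\tilde V$ for
$N_G(Q,e_Q)$. Then $e_QW\cong\tilde V\tenk W_0$ for a simple $k\Sy_3$-module
$W_0$. If $W_0$ were trivial, then $e_QW$ would remain simple on restriction to
$N_P(Q)C_G(Q)$, contrary to Lemma \ref{key-Lemma}. Hence $W_0$ is the projective
simple $k\Sy_3$-module. It follows that $W$ is a summand of the projective
$kN_G(Q)/Q$-module $\Ind_{QC_G(Q)}^{N_G(Q)}(V_Q)$, and so $(Q,W)$ is a weight.
Conversely, all weight modules in $B$ occur, by Theorem \ref{mult-thm} (ii).
\end{proof}

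\begin{proof}[Proof of Corollary \ref{vertex-cor}]
Combine Theorem \ref{vertex-thm} (iii) with Theorem \ref{Green-thm} and the
paragraph preceding it.
\end{proof}

\section{Examples, and proof of Theorem \ref{counter-thm}}\label{counter-section}

\begin{proof}[Proof of Theorem \ref{counter-thm}]
Let $r\neq p$ be a prime, let $H=C_r\wr\Sy_{p+1}$, and let $W$ be the natural
monomial $kH$-module of dimension $p+1$. This module is simple, and its
restriction to a Sylow $p$-subgroup $C_p$ of $H$ is $kC_p\oplus k$. Let
$G=Q\rtimes H$, where $Q$ is the regular $\F_pH$-module, and inflate $W$ to $G$.
Since $C_G(Q)=Q$, the algebra $kG$ is a block, and $\Br_Q(i)=1$ for any source
idempotent $i$. By Theorem \ref{mult-thm}, $M(Q,W)$ is a summand of the source
permutation module. It is not a weight module.

\medskip
Now let $p=2$. Let $Q$ be a Klein four group, let $K$ be extraspecial of order
$27$ and exponent $3$, and let $H=\langle y\rangle\rtimes\langle x\rangle$ be the
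nonabelian group $C_3\rtimes C_4$. Let $H$ act on $Q$ through
$H/\langle x^2\rangle\cong\Aut(Q)$. Let $y$ act trivially on $K$, and let $x$ act
as an automorphism of order $4$ centralising $Z(K)$. Set
$$G=(Q\times K)\rtimes H,\qquad P=Q\langle x\rangle.$$
Then $P$ is a Sylow $2$-subgroup of order $16$, and
$C_G(Q)=Q\times K\langle x^2\rangle$.

Let $V$ be a simple $kK$-module of dimension $3$, with block idempotent $b$. It
extends to $K\langle x\rangle\cong G/Q\langle y\rangle$, and hence to $G$. As
$C_G(Q)/K$ is a $2$-group, $V$ is the only simple $kC_G(Q)b$-module. The block
idempotents of $kG$ lie in $kC_G(Q)$, so $B=kGb$ is a block. It has defect group
$P$, because $\dim(V)$ is odd.

The algebra $\End_k(V)\cong kKb$ is a direct sum of lines indexed by $K/Z(K)$,
and $\langle x\rangle$ permutes these with orbits of lengths $1$, $4$, $4$. Thus
$\End_{k\langle x\rangle}(V)$ has dimension $3$, and so $x$ acts on $V$ as a
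single Jordan block. Let $i\in B^P$ be a source idempotent. Then $\Br_Q(i)V$ is a
nonzero $k\langle x\rangle$-summand of $V$, so $\Br_Q(i)$ acts on $V$ as the
identity.

Let $W_0$ be the simple module of dimension $2$ of $G/C_G(Q)\cong\Sy_3$. Then
$W=V\tenk W_0$ is a simple $kG$-module, and $\Br_Q(i)W=W$. As a
$k\langle x\rangle$-module, $W$ is induced from the restriction of $V$ to
$\langle x^2\rangle$. It has a nonzero free summand, since $x^2$ acts
non-trivially on $V$. By Theorem \ref{mult-thm}, $M(Q,W)$ is a summand of
$Bi\tenkP k$. Its vertex $Q$ is not centric, as $x^2\in C_P(Q)$. It is not a
weight module, as $|P:Q|=4$ does not divide $\dim(W)=6$.
\end{proof}

\section{Symmetric groups, and proof of Theorem \ref{Sn-thm}}\label{Sn-section}

Let $G=\Sy_n$ and let $S$ be a Sylow $p$-subgroup. We write $B(\kappa,w)$ for the
block with $p$-core $\kappa$, where $n=|\kappa|+pw$, and set
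$Y(\kappa,w)=B(\kappa,w)\tenkS k$.

Suppose that a $p$-subgroup $Q$ has support $\Omega$ and set of fixed letters
$\Phi$. Then $N_G(Q)=N_{\Sy_\Omega}(Q)\times\Sy_\Phi$, so the simple
$kN_G(Q)$-modules are outer tensor products $W'\ten D$. By the description of the
Brauer pairs of symmetric groups \cite{Puig}, the blocks containing
$M(Q,W'\ten D)$ and $D$ have the same $p$-core.

\begin{Lemma}\label{criterion-Lemma}
Suppose that $\End_{kG}(Y(\kappa,w))$ is self-injective. Then every
indecomposable summand of $Y(\kappa,w)$ is a weight module. For every simple
$B(\kappa,w)$-module $D$, the number $\dim(D^S)$ is the multiplicity of one of
these summands.
\end{Lemma}

\begin{proof}
By Alperin and Fong \cite{AF}, a block of a symmetric group has as many simple
modules as conjugacy classes of weights. All its weight modules are summands of
$Y(\kappa,w)$, by \eqref{weight-mult}. Theorem \ref{Green-thm} shows that there
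are no further summands. It also shows that
$\dim(D^S)=\dim\Hom_{kG}(Y(\kappa,w),D)$ is the multiplicity of the summand with
top $D$.
\end{proof}

The group $S$ has exactly $\lfloor n/p\rfloor$ subgroups generated by a
$p$-cycle. Their supports are pairwise disjoint, and we call them {\em cells}. We
have $S=C_p\wr\bar S$, where $\bar S$ is a Sylow $p$-subgroup of the symmetric
group on the set of cells.

\begin{Lemma}\label{cell-Lemma}
In each of the following two situations, $Y(\kappa,w)$ has an indecomposable
summand which is not a weight module.
\begin{itemize}
\item[{\rm (i)}] There are a union of cells $\Omega$, with complement $\Phi$,
and a simple $k\Sy_\Phi$-module $D$ in a block with $p$-core $\kappa$, with the
following two properties. First, $f_T(D)\neq0$, where $T$ is the group induced on
$\Phi$ by its stabiliser in $S$. Secondly, either $D$ is not projective, or
$S\cap\Sy_\Omega$ is not a Sylow $p$-subgroup of $\Sy_\Omega$.
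\item[{\rm (ii)}] The module $Y(\kappa,v)$ has a nonzero projective summand for
some $v$ with $1\leq v\leq w$.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i), the group $Q=S\cap\Sy_\Omega$ has support $\Omega$. So $N_S(Q)$ is the
stabiliser of $\Phi$ in $S$, and $N_S(Q)/Q\cong T$. By Proposition
\ref{mult-Prop}, $M(Q,k\ten D)$ is a summand of $Y(\kappa,w)$. If it were a
weight module, then $D$ would be projective and $|N_{\Sy_\Omega}(Q):Q|$ would be
prime to $p$, so that $Q$ would be a Sylow $p$-subgroup of $\Sy_\Omega$.

In (ii), Lemma \ref{Robinson-Lemma} provides a simple $B(\kappa,v)$-module $D$
with a nonzero free summand over a Sylow $p$-subgroup, and hence over every
$p$-subgroup. It is not projective, since $v\geq1$. So (i) applies, with $\Omega$
any union of $w-v$ cells.
\end{proof}

\begin{Lemma}\label{weight-one-Lemma}
The module $Y(\kappa,1)$ has a nonzero projective summand unless $p=2$ and
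$|\kappa|\leq6$, or $p=3$ and $|\kappa|\leq1$, or $p=5$ and $\kappa=\emptyset$.
If $p=2$ and $|\kappa|\leq6$, then $Y(\kappa,1)$ is semisimple.
\end{Lemma}

\begin{proof}
The block $B=B(\kappa,1)$ has a defect group generated by a $p$-cycle $u$. Put
$d=\chi^\kappa(1)$. By the Murnaghan--Nakayama rule, the $p$ irreducible
characters of $B$ take the values $\pm d$ at $u$, and $\lfloor p/2\rfloor$ of
these values are negative.

The Brauer tree of $B$ has no exceptional vertex. A non-projective indecomposable
trivial source $B$-module $U$ is the Green correspondent of a simple module. It
is therefore uniserial with pairwise non-isomorphic composition factors
(\cite{Green74}; see also \cite[Sections 7, 8]{KL}). Thus $\End_B(U)=k$, so
$\chi_U$ is irreducible, and $\chi_U(u)>0$. The character of a projective module
vanishes at $u$. Hence $Y(\kappa,1)$ has a nonzero projective summand if and only
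if some irreducible character $\chi$ of $B$ with $\chi(u)<0$ occurs in
$\Ind_S^G(1)$.

Let $p$ be odd. By Giannelli and Law \cite[Theorem A]{GL}, the character
$\chi^\lambda$ occurs in $\Ind_S^G(1)$ unless $n$ is a power of $p$ and $\lambda$
is $(n-1,1)$ or $(2,1^{n-2})$, or $p=3$ and $\lambda$ is one of
$$(2,2),\ (3,2,1),\ (5,4),\ (2^4,1),\ (4,3,2),\ (3^2,2,1),\ (5,5),\ (2^5).$$
The only exceptions lying in blocks with $w=1$ are $(p-1,1)$ and $(2,1^{p-2})$,
with empty core, and $(2,2)$ for $p=3$, with core $(1)$. Since $(p-1)/2>2$ for
$p\geq7$, the claim follows for odd $p$.

Let $p=2$ and $\kappa=(r,r-1,\dots,1)$, so that $n=r(r+1)/2+2$. The character
$\chi$ with $\chi(u)=-d$ is obtained by adding two nodes to the first column of
$\kappa$. The central character value $\binom n2\chi(u)/\chi(1)$ is the sum of
the contents of this partition, which is $-(2r+1)$. Moreover, $\chi$ vanishes on
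all non-trivial elements of $S$ other than the $\lfloor n/2\rfloor$
transpositions. Hence
$$\langle\chi,\Ind_S^G(1)\rangle=
\frac{d}{|S|}\left(\frac{1}{2r+1}\binom n2-\lfloor n/2\rfloor\right).$$
This is zero if and only if $2r+1\in\{n-1,n\}$, that is, if and only if
$r\leq3$. In that case $Y(\kappa,1)$ has no nonzero projective summand. It is
then semisimple, because $B$ is Morita equivalent to $kC_2$.
\end{proof}

As in \cite[Section 11]{KL}, we obtain further projective summands by inducing
from subgroups which contain $S$.

\begin{Lemma}\label{projective-Lemma}
The module $Y(\kappa,w)$ has a nonzero projective summand if $(p,\kappa,w)$ is
one of $(5,\emptyset,2)$, $(3,(1),2)$, $(2,(1),3)$, $(2,(2,1),3)$.
\end{Lemma}

\begin{proof}
If $S\leq H\leq G$, then a projective simple $kH$-module is a summand of
$kH\tenkS k$, and it induces to a projective summand of $kG\tenkS k$. For each of
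the first three cases, the table gives such a subgroup $H$, a character of $H$ of
defect zero, and a constituent of the induced character lying in $B(\kappa,w)$.
$$\begin{array}{c|c|c|c|c}
p&G&H&\text{defect zero}&\text{constituent}\\ \hline
5&\Sy_{10}&\Sy_5\times\Sy_5&(3,2)\times(2,2,1)&(5,4,1)\\
3&\Sy_7&\Sy_6&(4,2)&(5,2)\\
2&\Sy_7&\Sy_6&(3,2,1)&(4,2,1)
\end{array}$$

In the last case $n=9$, and we take $H=\Sy_4\wr\Sy_2$. Let $K$ be the normal
Klein four subgroup of $\Sy_4$. The simple $k\Sy_4$-module $L$ of dimension $2$
is a summand of the permutation modules on the cosets of $D_8$ and of $K$. So the
$kH$-module $L\ten L$ is a summand of both $\Ind_S^H(k)$ and
$\Ind_{K\wr\Sy_2}^H(k)$. Its character, induced to $\Sy_8$, is given by the
plethysm
$$s_{(2)}[s_{(2,2)}]=s_{(4,4)}+s_{(4,2,2)}+s_{(3,3,1,1)}+s_{(2^4)}.$$
Inducing further to $\Sy_9$ yields the constituent $(4,3,2)$, whose $2$-core is
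$(2,1)$. Hence $Y((2,1),3)$ has a summand $M(Q,W)$ with $Q\leq K\wr\Sy_2$. We
claim that $Q=1$.

Suppose not. Like the defect groups of the block, $Q$ fixes at least three
letters. So $Q$ lies in one of the two copies of $K$ and fixes exactly five
letters. Then $W=W'\ten D$, where $D$ is the unique simple $k\Sy_5$-module in the
block with core $(2,1)$. This is the Specht module labelled by $(4,1)$, and its
restriction to $\Sy_4$ is the natural permutation module. In particular, $D$ has
no free summand over a group generated by two disjoint transpositions. But for
any conjugate $R\leq S$ of $Q$, the fixed letters of $R$ include two cells, and
$N_S(R)$ contains the two corresponding transpositions. Thus
$f_{N_S(R)/R}(W_R)=0$ for all such $R$, contrary to Proposition \ref{mult-Prop}.
\end{proof}

\begin{Lemma}\label{nonweight-Lemma}
The module $Y(\kappa,w)$ has an indecomposable summand which is not a weight
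module in each of the following cases.
\begin{itemize}
\item[{\rm (i)}] $p=2$, $\kappa=(2,1)$ and $w=2$.
\item[{\rm (ii)}] $p=2$, $\kappa=(3,2,1)$ and $w\geq2$.
\item[{\rm (iii)}] $\kappa=\emptyset$, and either $p=2$ and $w\geq5$, or $p=3$
and $w\geq4$.
\end{itemize}
\end{Lemma}

\begin{proof}
We apply Lemma \ref{cell-Lemma} (i). In the first two cases we take
$|\Phi|=|\kappa|$, and $D$ is the projective simple module labelled by $\kappa$.

In (i) there are three cells, and $\bar S$ has order $2$. Let $\Phi$ consist of
the letter fixed by $S$ and one of the cells moved by $\bar S$. Then
$S\cap\Sy_\Omega$ has order $4$, so it is not a Sylow $2$-subgroup of
$\Sy_\Omega\cong\Sy_4$.

In (ii), the group $\bar S$ contains exactly $\lfloor(w+3)/2\rfloor$
transpositions, and their supports are disjoint. Let $\Phi$ be a union of three
cells, chosen to meet as many of these supports as possible. The pointwise
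stabiliser of the three cells in $\bar S$ contains
$\max\{0,\lfloor(w+3)/2\rfloor-3\}<\lfloor w/2\rfloor$ transpositions. It is
therefore not a Sylow $2$-subgroup of $\Sy_w$, and so $S\cap\Sy_\Omega$ is not a
Sylow $2$-subgroup of $\Sy_\Omega$.

In (iii), let $L$ be the projective simple $k\Sy_6$-module labelled by $(3,2,1)$
if $p=2$, and by $(4,2)$ if $p=3$. The subgroup $H=\Sy_6\times\Sy_p$ of
$\Sy_{6+p}$ is the normaliser of a group of order $p$. By the Green
correspondence, $Z=\Ind_H^{\Sy_{6+p}}(L\ten k)$ is the direct sum of a projective
module and an indecomposable module in the block with the same core as $L$. By
Pieri's rule, $\chi_Z$ has the constituent $(4,3,1)$ if $p=2$, and $(6,3)$ if
$p=3$. These have empty $p$-core. So $Z$ has as a summand the projective cover of
a simple module $D$ in the principal block. Now $Z$ is a summand of the
permutation module on the cosets of a Sylow $p$-subgroup of $H$. By Lemma
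\ref{Robinson-Lemma}, we have $f_T(D)\neq0$ for every $p$-subgroup $T$ of $H$.

Put $a=(6+p)/p$, so that $a=4$ or $a=3$, and $w>a$. As $a$ is a power of $p$, the
group $\bar S$ permutes a non-empty family of disjoint sets of $a$ cells each.
Let $\Phi$ be the union of $a-1$ cells in one of these sets and of one cell
outside it. The stabiliser of $\Phi$ in $S$ fixes this last cell. So it acts on
$\Phi$ as a subgroup of a conjugate of $H$, and Lemma \ref{cell-Lemma} (i)
applies.
\end{proof}

Two blocks require different arguments.

\begin{Lemma}\label{S9-Lemma}
For $p=3$, the algebra $\End_{k\Sy_9}(Y(\emptyset,3))$ is not self-injective.
\end{Lemma}

\begin{proof}
Here $S=C_3\wr C_3$. By \cite{AF}, in a weight $(Q,W)$ of the principal block,
$Q$ is conjugate to $S$, to the base group of $S$, or to a regular elementary
abelian group of order $9$. The groups $N_G(Q)/Q$ are $C_2\times C_2$,
$C_2\wr\Sy_3$ and $\mathrm{GL}_2(3)$, so $\dim(W)$ is $1$, $3$ and $3$,
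respectively. The numbers $n_Q$ are $1$, $1$ and $3$. For the last of these, note
that a regular elementary abelian subgroup of $S$ is generated by $Z(S)$ and one
of the $18$ elements of order $3$ outside the base group, and that it contains
six such elements. By \eqref{weight-mult}, every weight module has multiplicity
$1$ in $Y(\emptyset,3)$.

Let $L$ be the heart, of dimension $7$, of the natural permutation module. By
Peel \cite{Peel}, $D=\Lambda^2L$ is a simple module in the principal block. For
$1\leq a\leq3$, let $b_a\in L$ be the image of the sum of the letters in the
$a$-th cell, and let $c_a$ be the image of the difference of two letters in that
cell. Choose the $c_a$ so that they are permuted by a complement of the base
group in $S$. The base group fixes $b_a$, and it fixes $c_a$ modulo $kb_a$. We
have $b_1+b_2+b_3=0$, while $b_1,b_2,c_1,c_2,c_3$ are linearly independent. Thus
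$$b_1\wedge b_2\qquad\text{and}\qquad b_1\wedge c_1+b_2\wedge c_2+b_3\wedge c_3$$
are linearly independent elements of $D^S$. Now apply Lemma
\ref{criterion-Lemma}.
\end{proof}

\begin{Lemma}\label{S8-Lemma}
For $p=2$, the algebra $\End_{k\Sy_8}(Y(\emptyset,4))$ is not self-injective.
\end{Lemma}

\begin{proof}
The only other block of $k\Sy_8$ contributes a semisimple factor to the algebra
$E=\End_{k\Sy_8}(k\Sy_8\tenkS k)$, by Lemma \ref{weight-one-Lemma}. So it
suffices to show that $E$ is not self-injective.

The group $U=S\cap\Al_8$ is a Borel subgroup of $\Al_8\cong\mathrm{GL}_4(2)$,
and $\Sy_8/S\cong\Al_8/U$ as $\Al_8$-sets. The algebra
$A=\End_{k\Al_8}(k\Sy_8\tenkS k)$ is therefore the $0$-Hecke algebra of type
$A_3$. We recall its structure from \cite{Norton}, \cite{Saw}. It is generated by
$T_1,T_2,T_3$, subject to $T_a^2=T_a$ and the braid relations, and it has a
standard basis indexed by the Weyl group. Its simple modules have dimension $1$,
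with each $T_a$ acting as $0$ or $1$. Let $\lambda:A\to k$ be the coefficient of
the basis element indexed by the longest element. Then $\ker(\lambda)$ contains
no nonzero left ideal; in particular, $A$ is self-injective.

An element of $S\setminus U$ induces an outer automorphism of $\mathrm{GL}_4(2)$
normalising $U$. Hence it acts on $A$ as the automorphism $\sigma$ which
exchanges $T_1$ and $T_3$ and fixes $T_2$. We have $E=A^\sigma$ and
$\lambda\circ\sigma=\lambda$. So $\lambda$ vanishes on the ideal
$I=\{a+\sigma(a)\mid a\in A\}$ of $E$.

The element $z=(1+T_1)(1+T_3)T_2$ of $E$ acts as $1$ on exactly one simple
$A$-module and as $0$ on the others. For large $r$, the element $j=z^{2^r}$ is
thus an idempotent of $E$ which is primitive in $A$. Consider the representation
of $A$ given by
$$T_1\mapsto\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
T_2\mapsto\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad T_3\mapsto0.$$
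It sends both $z$ and $j$ to
$\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$, and it sends
$(T_1+T_3)T_2j\in Ij$ to
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Hence $Ij\neq0$.

The socle of $Aj$ is a left ideal $kx$ of dimension $1$, so $\lambda(x)\neq0$.
It is $\sigma$-stable, and since $p=2$ we have $x\in E$. If $E$ were
self-injective, then the projective indecomposable $E$-module $Ej$ would have a
simple socle, necessarily $kx$. This would lie in the nonzero submodule $Ij$ of
$Ej$. Then $\lambda(x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sn-thm}]
Let $B=B(\kappa,w)$ with $w\geq1$, and suppose that $\End_B(B\tenkS k)$ is
self-injective. By Lemma \ref{criterion-Lemma} and Lemma \ref{cell-Lemma} (ii),
no $Y(\kappa,v)$ with $1\leq v\leq w$ has a nonzero projective summand. Lemma
\ref{weight-one-Lemma} leaves the seven pairs $(p,\kappa)$ in the table below.
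Lemmas \ref{projective-Lemma}--\ref{S8-Lemma} give the stated bounds on $w$.
$$\begin{array}{c|cccc|cc|c}
p&2&2&2&2&3&3&5\\ \hline
\kappa&\emptyset&(1)&(2,1)&(3,2,1)&\emptyset&(1)&\emptyset\\ \hline
w\leq&3&2&1&1&2&1&1
\end{array}$$
These are the eleven blocks listed in (a)--(d).

For the converse, case (d) follows from Lemma \ref{weight-one-Lemma}. In the
other cases we show that $\End_{kG}(kG\tenkS k)$ is self-injective. By
\cite{Saw}, \cite{Tin}, the corresponding statement holds for any group with a
split BN-pair of characteristic $p$, and it is trivial for $p$-groups.

For $p=2$ this covers $\Sy_2$, $\Sy_3\cong\mathrm{SL}_2(2)$ and
$\Sy_6\cong\mathrm{Sp}_4(2)$. It also covers $\Sy_4$, whose Sylow permutation
module $k\oplus L$ is inflated from $\Sy_3$. Inducing this module to $\Sy_5$
gives a direct sum of three $p$-permutation modules, with characters
$\chi^{(5)}$, $\chi^{(4,1)}$ and $\chi^{(3,2)}+\chi^{(2,2,1)}$. The endomorphism
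algebra is therefore the product of $k\times k$ and an algebra of dimension $2$,
and so it is self-injective.

For odd $p$, the statement holds for the groups $\Al_3$,
$\Al_4\cong\mathrm{PSL}_2(3)$ and $\Al_6\cong\mathrm{PSL}_2(9)$ when $p=3$, and
for $\Al_5\cong\mathrm{PSL}_2(5)$ when $p=5$. Since $k\Al_n\tenkS k$ is
$\Sy_n$-stable, the algebra $\End_{k\Sy_n}(k\Sy_n\tenkS k)$ is a crossed product
of $\End_{k\Al_n}(k\Al_n\tenkS k)$ with a group of order $2$. Hence it is
self-injective as well.

The last statement of the Theorem follows by taking the product over all blocks.
\end{proof}

\section{Further remarks}

\begin{Remark}
For a principal block, the condition $\CF=N_\CF(P)$ is necessary as well as
sufficient for all summands of $Bi\tenkP k$ to have vertex $P$. Indeed, if it
fails, then there is an essential subgroup by Alperin's fusion theorem, and this
is a vertex of a summand by \cite[Theorem 1.5]{KL}.
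\end{Remark}

\begin{Remark}
Theorem \ref{counter-thm} does not exclude the possibility that the first
statement of Corollary \ref{vertex-cor} holds for all blocks. We have not been
able to decide whether every simple module of a finite group is a quotient of a
weight module.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Alp87} J. L. Alperin, {\em Weights for finite groups}, Proc. Sympos.
Pure Math. {\bf 47} (1987), 369--379.

\bibitem{AF} J. L. Alperin and P. Fong, {\em Weights for symmetric and general
linear groups}, J. Algebra {\bf 131} (1990), 2--22.

\bibitem{Broue} M. Brou\'e, {\em On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism}, Proc. Amer. Math. Soc. {\bf 93} (1985),
401--408.

\bibitem{CG} D. A. Craven and A. Glesser, {\em Fusion systems on small
$p$-groups}, Trans. Amer. Math. Soc. {\bf 364} (2012), 5945--5967.

\bibitem{DGG} P. Diaconis, E. Giannelli, R. M. Guralnick, S. Law, G. Navarro,
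B. Sambale and H. Spink, {\em On the number and sizes of double cosets of Sylow
subgroups of the symmetric group}, preprint (2025).

\bibitem{GL} E. Giannelli and S. Law, {\em On permutation characters and Sylow
$p$-subgroups of $\mathfrak S_n$}, J. Algebra {\bf 506} (2018), 409--428.

\bibitem{Green74} J. A. Green, {\em Walking around the Brauer tree}, J. Austral.
Math. Soc. {\bf 17} (1974), 197--213.

\bibitem{Green78} J. A. Green, {\em On a theorem of H. Sawada}, J. London Math.
Soc. (2) {\bf 18} (1978), 247--252.

\bibitem{KL} R. Kessar and M. Linckelmann, {\em The source permutation module of
a block of a finite group algebra}, arXiv:2507.15125 (2025).

\bibitem{Li} M. Linckelmann, {\em The block theory of finite group algebras},
Volumes I and II, London Math. Soc. Student Texts {\bf 91}, {\bf 92}, Cambridge
University Press (2018).

\bibitem{Nae} N. Naehrig, {\em Endomorphism rings of permutation modules},
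J. Algebra {\bf 324} (2010), 1044--1075.

\bibitem{Norton} P. N. Norton, {\em $0$-Hecke algebras}, J. Austral. Math. Soc.
Ser. A {\bf 27} (1979), 337--357.

\bibitem{OAI} OpenAI, {\em The blockwise Alperin weight conjecture}, preprint
(2026), github.com/openai/math.

\bibitem{Peel} M. H. Peel, {\em Hook representations of the symmetric groups},
Glasgow Math. J. {\bf 12} (1971), 136--149.

\bibitem{Puig} L. Puig, {\em The Nakayama conjecture and the Brauer pairs},
S\'eminaire sur les groupes finis III, Publ. Math. Univ. Paris VII {\bf 25}
(1986), 171--189.

\bibitem{Rob} G. R. Robinson, {\em On projective summands of induced modules},
J. Algebra {\bf 122} (1989), 106--111.

\bibitem{Saw} H. Sawada, {\em A characterization of the modular representations
of finite groups with split $(B,N)$-pairs}, Math. Z. {\bf 155} (1977), 29--41.

\bibitem{Stancu} R. Stancu, {\em Control of fusion in fusion systems}, J. Algebra
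Appl. {\bf 5} (2006), 817--837.

\bibitem{TW} J. Th\'evenaz and P. Webb, {\em The structure of Mackey functors},
Trans. Amer. Math. Soc. {\bf 347} (1995), 1865--1961.

\bibitem{Tin} N. B. Tinberg, {\em Modular representations of finite groups with
unsaturated split $(B,N)$-pairs}, Canad. J. Math. {\bf 32} (1980), 714--733.

\end{thebibliography}

\end{document}
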